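\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Vh}{V_{\mathrm h}}
\newcommand{\sn}[1]{[\![#1]\!]}

\title{The second-order cost of quantum state merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives nonasymptotic converse and achievability bounds for quantum state merging. They yield the exact second-order terms of its entanglement cost and of its communication cost, for every finite-dimensional source and every purified-distance error $0<\epsilon<1$. They also yield the second-order expansions of the partially smoothed conditional min-entropy and max-information, which were previously known only for special classes of states. The information variance does not determine the answer. As in noisy lossy source coding, the information density splits into a surrogate and a hidden part, and here the two parts enter the cost differently. The second-order coefficient is a quantile of a generally non-Gaussian distribution function, given by a trace norm on finitely many harmonic oscillators. Communication from the receiver back to the sender does not improve it.
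\end{abstract}

\section{Introduction}

Consider two parties, Alice and Bob, who hold the systems $A$ and $B$ of a pure state $\varphi_{RAB}$. They wish to move $A$ to Bob without disturbing its correlations with a reference system $R$ that neither can reach. This task, called state merging, is the fully quantum form of compression with side information at the decoder. It contains Schumacher compression ($B$ trivial) and entanglement concentration ($R$ trivial). Two costs are of interest: the entanglement consumed when classical communication is free, and the communication needed when entanglement is free.

State merging was introduced by Horodecki, Oppenheim and Winter \cite{how}, who found the two costs per copy to be $H(A|B)$ and $I(A;R)$ in the limit of many copies. One-shot bounds were developed in \cite{bcr,dbwr,adj}, and Datta, Hsieh and Oppenheim \cite{dho} bounded the second-order term of the communication cost from above. Anshu, Berta, Jain and Tomamichel \cite{abjt} characterized both one-shot costs by \emph{partially smoothed} information measures, in which the smoothing may not enlarge the marginal of $R$. They left the second-order expansion of those measures open.

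Two values of the second-order coefficient of the entanglement cost are known to occur. Let $V$ be the information variance, $\epsilon$ the error in purified distance, $\Phi$ the standard Gaussian cdf, and $Q=1-\Phi$. Dropping the constraint on the marginal and applying the expansion of Tomamichel and Hayashi \cite{th} bounds the coefficient from below by $\sqrt V Q^{-1}(\epsilon^2)$. Abdelhadi and Renes \cite{ar} showed that it equals $\sqrt V Q^{-1}(1-\sqrt{1-\epsilon^2})$ if the state of $RA$ is pure, and they observed that the smaller value is correct for some other states. Hence no formula in $V$ and $\epsilon$ covers all sources. Later work has treated moderate deviations \cite{rtb}, error exponents \cite{ly}, the strong converse exponent \cite{bcrt}, and privacy amplification in trace distance \cite{rt}. To our knowledge, the general problem at fixed error has remained open.

Our approach comes from the work of Kostina and Verd\'u \cite{kv} on lossy compression of a source seen through noise. They split the tilted information into a part fixed by the encoder's observation, which belongs to a \emph{surrogate} noiseless problem, and a residual hidden from the encoder. They apply the central limit theorem to the residual for each observation, and only then average over observations. The resulting dispersion is the surrogate dispersion plus a conditional variance. In state merging the reference plays the part of the observation, because its state is what no code can alter. Two things change. First, the fidelity takes a square root of the conditional probability before averaging, so the two variances no longer simply add. Second, the surrogate is an operator that need not commute with the source, and the average becomes a trace norm.

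In this paper, we show that the minimum entanglement and communication costs of merging $k$ copies satisfy
\begin{align}
E^\star(k,\epsilon)&=kH(A|B)+\sqrt k\,\Psi_0^{-1}\big(\sqrt{1-\epsilon^2}\big)+o(\sqrt k),\notag\\
C^\star(k,\epsilon)&=kI(A;R)+\sqrt k\,\Psi_1^{-1}\big(\sqrt{1-\epsilon^2}\big)+o(\sqrt k),\notag
\end{align}
where each of the distribution functions $\Psi_0,\Psi_1$ has the form
\begin{equation}
\Psi(t)=\E\Tr\left[\bar\vartheta\;\Phi\!\left(\frac{t-\bar Y}{\sqrt{\Vh}}\right)\bar\vartheta\right]^{1/2}.\label{psiintro}
\end{equation}
Here $\Vh$ is the hidden variance, $\bar\vartheta$ is a thermal state of finitely many oscillators, and $\bar Y$, the Gaussian limit of the surrogate, is a quadrature plus a classical Gaussian variable. All of them are read off from a single copy of the source, on which no regularity condition is imposed. The two previously known coefficients turn out to be the extreme cases of \eqref{psiintro}, and we determine exactly when each occurs.

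Section \ref{sec:defn} contains the definitions. Sections \ref{sec:C} and \ref{sec:A} give the one-shot converse and achievability bounds, and Section \ref{sec:2order} gives their asymptotic analysis. Section \ref{sec:ex} works out the example of depolarized entangled pairs.

\section{Definitions}
\label{sec:defn}

Let $\varphi$ be a unit vector of the finite-dimensional system $RAB$, with marginals $\rho_R,\rho_{AB}$, and so on. We restrict $R$ to the support of $\rho_R$. For any vector $v$, we write $v_X$ for the marginal of $\ket v\bra v$ on $X$. Logarithms are natural. Logarithms and powers of a positive operator are taken on its support and vanish on its kernel. The fidelity of positive operators is $F(S,T)=\|S^{1/2}T^{1/2}\|_1$, and $\Omega_K$ is a maximally entangled vector of Schmidt rank $K$.

\begin{defn}[merging codes]
A code acts on $A$, $B$ and a shared resource, and it leaves Bob with $B$ and a register $A'\cong A$.
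\begin{itemize}
\item An \emph{entanglement code} of cost $\log(K/L)$ starts with $\Omega_K$ and uses local operations and two-way classical communication. Its target is $\varphi_{RA'B}\otimes\Omega_L$.
\item A \emph{communication code} of cost $\log M$ starts with any shared state and has finitely many rounds. Alice's messages are classical, and the product of their alphabet sizes is $M$. Bob's messages are free and may be quantum. Its target is $\varphi_{RA'B}$.
\end{itemize}
The infima of the costs over codes whose output has fidelity at least $\sqrt{1-\epsilon^2}$ with the target are $E^\star(\epsilon)$ and $C^\star(\epsilon)$, respectively.
\end{defn}

We treat the two costs together by means of an index $\theta$, equal to $0$ for entanglement and to $1$ for communication.

\begin{defn}[partial smoothing \cite{abjt}]
An operator $\tilde\rho\ge0$ on $RA$ is \emph{$(\theta,\gamma)$-bounded} if
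\begin{equation}
\tilde\rho_R\le\rho_R,\qquad \tilde\rho\le e^{\gamma}\rho_R\otimes\sigma,\label{bounded}
\end{equation}
where $\sigma=1_A$ if $\theta=0$, and $\sigma$ is some state of $A$ if $\theta=1$. Let $\Gamma_\theta(\epsilon)$ be the least $\gamma$ for which such a $\tilde\rho$ satisfies $F(\tilde\rho,\rho_{RA})\ge\sqrt{1-\epsilon^2}$, with the additional requirement $\tilde\rho_R=\rho_R$ if $\theta=1$.
\end{defn}

In the notation of \cite{abjt}, $\Gamma_0(\epsilon)=-H_{\min}^\epsilon(A|\dot R)$ and $\Gamma_1(\epsilon)=I_{\max}^\epsilon(\dot R;A)$.

\begin{defn}[information density and its surrogate]
The merging information density is the operator on $AB$
\begin{equation}
J=\log\rho_B-\theta\log\rho_A-\log\rho_{AB}.\label{J}
\end{equation}
Its surrogate is $\bar J=PJP$, where $P$ projects onto the support of $\rho_{AB}$.
\end{defn}

The mean $\mu=\Tr\rho_{AB}J$ equals $H(A|B)$ for $\theta=0$ and $I(A;R)$ for $\theta=1$. The surrogate is a conditional expectation given the reference, in the sense that $\bra\varphi X\otimes J\ket\varphi=\bra\varphi X\otimes\bar J\ket\varphi$ for all operators $X$ on $R$. The variance $V=\Tr\rho_{AB}(J-\mu)^2$ decomposes as
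\begin{gather}
V=\bar V+\Vh,\label{decomp}\\
\bar V=\Tr\rho_{AB}(\bar J-\mu)^2,\qquad \Vh=\Tr\rho_{AB}J(1-P)J.\notag
\end{gather}

The one-shot bounds use a version of $J$ whose terms commute,
\begin{equation}
\hat J=\log\rho_B-\theta\log\rho_A-\log\rho_R,\qquad \hat J\varphi=J\varphi.\label{Jhat}
\end{equation}
The second identity holds by the Schmidt decomposition across $R|AB$. A \emph{cell} is a triple $c=(x,y,z)$ of positive eigenvalues of $\rho_R,\rho_A,\rho_B$, with spectral projectors $\Pi_x^R,\Pi_y^A,\Pi_z^B$. Let $N$ be the number of cells, and put
\begin{equation}
\varphi_c=(\Pi_x^R\otimes\Pi_y^A\otimes\Pi_z^B)\varphi,\qquad j_c=\log\frac{z}{x\,y^\theta}.
\end{equation}
Then $\varphi=\sum_c\varphi_c$ and $\hat J\varphi_c=j_c\varphi_c$. Finally, define
\begin{align}
\varphi^\gamma&=\sum_{c\colon j_c\le\gamma}\varphi_c,\\
\Lambda(\gamma)&=F\big((\varphi^\gamma)_R,\rho_R\big),\\
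\Xi(\gamma)&=\big\|\Tr_{AB}\ket{\varphi^\gamma}\bra{\varphi-\varphi^\gamma}\big\|_1.
\end{align}
The function $\Lambda$ will turn out to approximate the best fidelity at cost $\gamma$. The function $\Xi$ measures the coherence, seen at the reference, between the cells that are kept and those that are dropped.

\begin{lemma}
\label{lem:cell}
For every cell, $\rank(\varphi_c)_{RA}\le\rank\Pi_z^B\le1/z$, and
\begin{gather}
(\varphi_c)_A\le y\,\Pi_y^A,\qquad(\varphi_c)_{RA}\le z\,\Pi_x^R\otimes\Pi_y^A,\\
(\varphi_c)_{RB}\le y\,\Pi_x^R\otimes\Pi_z^B.
\end{gather}
\end{lemma}
\begin{proof}
Projecting the other systems can only decrease a marginal, so $(\varphi_c)_A\le y\Pi_y^A$ and $(\varphi_c)_B\le z\Pi_z^B$. The complementary marginals have the same nonzero eigenvalues as these, and they are supported on $\Pi_x^R\otimes\Pi_z^B$ and $\Pi_x^R\otimes\Pi_y^A$, respectively. Also, $z\rank\Pi_z^B\le\Tr\rho_B=1$.
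\end{proof}

\section{Converse bound}
\label{sec:C}

A single bound covers the smoothed quantities and both kinds of interactive codes. The properties of the fidelity used below are listed in Appendix \ref{appx:aux}.

\begin{thm}[Converse]
\label{thm:C}
Let $f$ be one of the following:
\begin{enumerate}
\item[(a)] $F(\tilde\rho,\rho_{RA})$ for a $(\theta,\gamma)$-bounded $\tilde\rho$;
\item[(b)] the fidelity of an entanglement code of cost at most $\gamma$, with $\theta=0$;
\item[(c)] the fidelity of a communication code of cost at most $\gamma$, with $\theta=1$.
\end{enumerate}
Then, for every $\tau\ge0$,
\begin{equation}
f\le\Lambda(\gamma+\tau)+Ne^{-\tau/2}.\label{C}
\end{equation}
\end{thm}

\begin{proof}
In each case we construct a seminorm $\sn{\cdot}$ on the vectors of $RAB$ such that $\sn{\varphi}=f$ and
\begin{align}
\sn{v}&\le F(v_R,\rho_R)\quad\text{for all }v,\label{sn1}\\
\sn{\varphi_c}^2&\le e^{\gamma-j_c}\quad\text{for all cells }c.\label{sn2}
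\end{align}
The triangle inequality applied to $\varphi=\varphi^{\gamma+\tau}+\sum_{j_c>\gamma+\tau}\varphi_c$ then gives \eqref{C}.

(a) After enlarging $B$, Uhlmann's theorem provides a purification $\psi$ of $\tilde\rho$ with $\langle\psi|\varphi\rangle=f$. Put $\sn v=|\langle\psi|v\rangle|$. Then $\sn v\le F(v_R,\tilde\rho_R)\le F(v_R,\rho_R)$. Moreover,
\begin{align}
\sn{\varphi_c}^2&\le F\big((\varphi_c)_{RA},\tilde\rho\big)^2\notag\\
&\le z^{-1}\Tr[(\varphi_c)_{RA}\,\tilde\rho]\label{Ca}\\
&\le z^{-1}e^\gamma x\Tr[(\varphi_c)_A\,\sigma]\label{Cb}\\
&\le z^{-1}e^\gamma x\,y^\theta,\label{Cc}
\end{align}
where
\begin{itemize}
\item \eqref{Ca} uses \eqref{rankF} and the rank bound in Lemma \ref{lem:cell};
\item \eqref{Cb} uses \eqref{bounded} and $\rho_R\Pi_x^R=x\Pi_x^R$;
\item \eqref{Cc} uses $\|\varphi_c\|\le1$ if $\theta=0$, and $(\varphi_c)_A\le y\Pi_y^A$ if $\theta=1$.
\end{itemize}

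In cases (b) and (c), let $\mathcal M$ be the channel implemented by the code, with the resource state built in, and let $T$ be the target vector. Put
\begin{equation}
\sn v=\bra T(\mathrm{id}_R\otimes\mathcal M)(\ket v\bra v)\ket T^{1/2}.
\end{equation}
A Kraus representation of $\mathcal M$ shows that this is a seminorm. It is the fidelity between the output and $T$, and tracing out everything but $R$ gives \eqref{sn1}. On input $\varphi_c$ the output is supported on $\Pi_x^R$, so in computing $\sn{\varphi_c}$ we may replace $T$ by $T_x=\Pi_x^RT$.

(b) Consider the cut between Bob and everything else. The vector $\varphi_c\otimes\Omega_K$ has Schmidt rank at most $K/z$ across this cut. The Kraus operators of the protocol can be taken to be products across it, so they map this vector to vectors $v_i$ of Schmidt rank at most $K/z$, with $\sum_i\|v_i\|^2\le1$. All nonzero squared Schmidt coefficients of $T_x$ equal $x/L$. Projecting $T_x$ onto the support of Bob's marginal of $v_i$ shows, as in \cite{terhal}, that
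\[
|\langle T_x|v_i\rangle|^2\le\frac Kz\cdot\frac xL\,\|v_i\|^2 .
\]
Summing over $i$ gives \eqref{sn2}.

(c) Run the code on $\varphi_c$, and track a number $\lambda$ such that the joint marginal of $R$ and Bob's registers is at most $\lambda\,\Pi_x^R\otimes\sigma$ for some state $\sigma$. By Lemma \ref{lem:cell}, we may start with $\lambda=y/z$. Alice's local operations do not change this marginal. Bob's local operations, and his giving away a register, preserve the bound. A classical message with $m$ values changes the marginal from $\sum_i\omega_i$ to
\[
\sum_{i=1}^m\omega_i\otimes\ket i\bra i\le\Big(\sum_i\omega_i\Big)\otimes1,
\]
so it multiplies $\lambda$ by $m$. At the end $\lambda=My/z$. Bob's marginal of $T_x$ has norm $x$, so $\bra{T_x}1\otimes\sigma\ket{T_x}\le x$. Therefore $\sn{\varphi_c}^2\le Mxy/z$, which is \eqref{sn2}.
\end{proof}

\section{Achievability bound}
\label{sec:A}

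Discarding the expensive cells gives $\varphi^\gamma$, whose marginal on $R$ is too small in some directions and does not obey $(\varphi^\gamma)_R\le\rho_R$ exactly. We correct it by a filter on $R$. The filter is a regularized form of the operator geometric mean that appears in the optimal measurement for fidelity \cite{fc}; see \cite{rld} for a related use in smoothing. It serves only to construct $\tilde\rho$, and the code never acts on $R$.

\begin{thm}[Achievability]
\label{thm:A}
For every $\gamma\in\mathbb R$ and $\kappa>0$ there is a $(\theta,\gamma')$-bounded $\tilde\rho$, with $\gamma'=\gamma+\log(N^2/\kappa)$, such that
\begin{equation}
F(\tilde\rho,\rho_{RA})\ge\Lambda(\gamma)-\sqrt\kappa-\frac{\Xi(\gamma)}{\sqrt\kappa}.\label{A}
\end{equation}
If $\theta=1$, we may also require $\tilde\rho_R=\rho_R$, at the price of replacing $\gamma'$ by $\log(1+e^{\gamma'})$.
\end{thm}

\begin{proof}
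Let $S=(\varphi^\gamma)_R+\kappa\rho_R$, which is invertible, and let
\begin{equation}
Z=S^{-1/2}\big(S^{1/2}\rho_RS^{1/2}\big)^{1/2}S^{-1/2}>0.
\end{equation}
Then $ZSZ=\rho_R$ and $\Tr ZS=F(S,\rho_R)\ge\Lambda(\gamma)$. The first identity implies
\begin{equation}
Z(\varphi^\gamma)_RZ\le\rho_R,\qquad Z\rho_RZ\le\kappa^{-1}\rho_R.\label{Z}
\end{equation}
Evaluating the last inequality on an eigenvector of $Z$ gives $\|Z\|\le\kappa^{-1/2}$.

Take $\tilde\rho=(Z\varphi^\gamma)_{RA}$. By \eqref{Z}, $\tilde\rho_R\le\rho_R$. By Lemma \ref{lem:cell}, $(\varphi_c)_{RA}\le e^{j_c}\rho_R\otimes\rho_A^\theta$, and by the Cauchy--Schwarz inequality,
\[
\ket{\varphi^\gamma}\bra{\varphi^\gamma}\le N\sum_{j_c\le\gamma}\ket{\varphi_c}\bra{\varphi_c}.
\]
Hence
\begin{equation}
\tilde\rho\le N^2e^\gamma\,Z\rho_RZ\otimes\rho_A^\theta\le e^{\gamma'}\rho_R\otimes\rho_A^\theta ,
\end{equation}
so $\tilde\rho$ is $(\theta,\gamma')$-bounded. Its fidelity satisfies
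\begin{align}
F(\tilde\rho,\rho_{RA})&\ge|\bra\varphi Z\ket{\varphi^\gamma}|\notag\\
&\ge\Tr Z(\varphi^\gamma)_R-\|Z\|\,\Xi(\gamma)\notag\\
&=\Tr ZS-\kappa\Tr Z\rho_R-\|Z\|\,\Xi(\gamma),
\end{align}
and \eqref{A} follows from $\|Z\|\le\kappa^{-1/2}$. For the last claim, add $(\rho_R-\tilde\rho_R)\otimes\rho_A$ to $\tilde\rho$, which does not decrease the fidelity.
\end{proof}

The one-shot coding theorem of \cite{abjt}, stated as Theorem \ref{thm:abjt} in Appendix \ref{appx:aux}, converts such a $\tilde\rho$ into a code.

\section{Asymptotic analysis}
\label{sec:2order}

We now apply the bounds to $\varphi^{\otimes k}$ and denote the corresponding quantities by $E^\star(k,\epsilon)$, $C^\star(k,\epsilon)$, $\Gamma_\theta(k,\epsilon)$, $\Lambda_k$, $\Xi_k$ and $N_k$. The symbols $J,\mu,V,\bar V,\Vh$ continue to refer to one copy.

To define $\Psi$, write $\varrho=\rho_{AB}$. Let $P_\lambda$ be the projector onto the kernel of $\varrho-\lambda$, which is zero unless $\lambda$ is an eigenvalue. For $r\in[0,1]$ put
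\begin{equation}
D_r=\sum_{\lambda>0}P_\lambda(J-\mu)P_{r\lambda},\qquad w_r=\Tr\varrho D_rD_r^\dagger.\label{Dr}
\end{equation}
The set $\mathcal R=\{r\in[0,1)\colon D_r\ne0\}$ is finite. With $D_*=P_0(J-\mu)P_0$, we have
\begin{gather}
J-\mu=D_1+D_*+\sum_{r\in\mathcal R}(D_r+D_r^\dagger),\label{Jsplit}\\
\bar V=w_1+\sum_{r\in\mathcal R,\,r>0}(1+r)w_r,\qquad \Vh=w_0.
\end{gather}
To each $r\in\mathcal R$ attach a harmonic oscillator with annihilation operator $a_r$, in the thermal state
\[
\vartheta_r=(1-r)\sum_{m\ge0}r^m\ket m\bra m ,
\]
which is the vacuum if $r=0$. Let $\vartheta=\bigotimes_{r\in\mathcal R}\vartheta_r$, and let $\E$ denote expectation over a classical variable $G\sim\mathcal N(0,w_1)$. Define
\begin{gather}
Y=G+\sum_{r\in\mathcal R}\sqrt{(1-r)w_r}\,(a_r+a_r^\dagger),\label{Y}\\
\Psi(t)=\E\,\big\|1\{Y\le t\}\,\vartheta\big\|_1.\label{psi}
\end{gather}
The law of $Y$ in the state $\vartheta$, averaged over $G$, is $\mathcal N(0,V)$. Let $\bar Y$ and $\bar\vartheta$ be obtained by omitting the oscillator $r=0$. Its quadrature is $\mathcal N(0,\Vh)$ in the vacuum, and $\|\Pi\vartheta\|_1=\Tr(\vartheta\Pi\vartheta)^{1/2}$ for a projector $\Pi$. Therefore \eqref{psi} equals \eqref{psiintro}, with the convention $\Phi(s/0)=1\{s\ge0\}$. We write $\Psi_\theta$ and $V_\theta$ when the index matters.

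\begin{thm}[Second-order approximation]
\label{thm:2order}
Let $0<\epsilon<1$. Put $t_\theta=\Psi_\theta^{-1}(\sqrt{1-\epsilon^2})$ if $V_\theta>0$, and $t_\theta=0$ otherwise. Then
\begin{align}
E^\star(k,\epsilon)&=kH(A|B)+t_0\sqrt k+o(\sqrt k),\label{Emain}\\
C^\star(k,\epsilon)&=kI(A;R)+t_1\sqrt k+o(\sqrt k).\label{Cmain}
\end{align}
Both are attained with one-way communication. The expansions \eqref{Emain} and \eqref{Cmain} also hold for $-H^\epsilon_{\min}(A^k|\dot R^k)$ and $I^\epsilon_{\max}(\dot R^k;A^k)$, respectively.
\end{thm}
\begin{proof}
See Appendix \ref{appx:2order}.
\end{proof}

The next result shows that the inverse in Theorem \ref{thm:2order} exists. It also compares $\Psi$ with the function obtained by treating the surrogate as a classical variable,
\begin{equation}
\Psi_{\mathrm{cl}}(t)=\E\sqrt{\Phi\big((t-W)/\sqrt{\Vh}\big)},\qquad W\sim\mathcal N(0,\bar V).\label{psicl}
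\end{equation}

\begin{prop}
\label{prop:psi}
If $V>0$, then $\Psi$ is continuous and strictly increasing from $0$ to $1$, and for every $t$,
\begin{equation}
\Phi\big(t/\sqrt V\big)\le\Psi_{\mathrm{cl}}(t)\le\Psi(t)\le\sqrt{\Phi\big(t/\sqrt V\big)}.\label{sandwich}
\end{equation}
The first inequality is an equality if and only if $\Vh=0$, the second if and only if $\bar J$ commutes with $\rho_{AB}$, and the third if and only if $\bar V=0$.
\end{prop}

\begin{proof}
For $t<t'$ let $\Delta=1\{t<Y\le t'\}$. The triangle and H\"older inequalities give
\[
|\Psi(t')-\Psi(t)|\le\E\|\Delta\vartheta\|_1\le(\E\Tr\vartheta\Delta)^{1/2},
\]
which proves continuity. The square root is operator monotone, so $\Psi(t')\ge\Psi(t)$, with equality only if $\vartheta\Delta\vartheta=0$ almost surely. That is impossible because $\E\Tr\vartheta\Delta>0$.

Let $S=\Phi((t-\bar Y)/\sqrt{\Vh})^{1/2}$, so that $0\le S\le1$. Then \eqref{sandwich} is the chain
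\begin{equation}
\E\Tr\bar\vartheta S^2\le\E\Tr\bar\vartheta S\le\E\|S\bar\vartheta\|_1\le(\E\Tr\bar\vartheta S^2)^{1/2},
\end{equation}
which also gives the limits $0$ and $1$. Note that $\bar\vartheta$ is faithful. The first inequality is tight exactly when $S$ is a projector, that is, when $\Vh=0$. The third is tight exactly when $S$ is a constant, that is, when $\bar V=0$.

If $\bar J$ commutes with $\rho_{AB}$, then $\bar Y=G$ and the second inequality is tight. Otherwise $X=\bar Y-G$ is a nonzero quadrature, and for fixed $G$ we have $S=g(X)$ with $g$ monotone and nonconstant. Tightness would force $S\bar\vartheta\ge0$, so $S$ would commute with $\bar\vartheta$. Hence $g(X)=g(X_u)$, where $X_u=\bar\vartheta^{iu}X\bar\vartheta^{-iu}$. For small $u\ne0$, the quadrature $X_u$ is linearly independent of $X$. Conjugating by Weyl operators that fix $X_u$ and translate $X$ would then make $g$ translation invariant, a contradiction.
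\end{proof}

\begin{remark}
Inverting \eqref{sandwich} gives
\begin{equation}
\sqrt V\,Q^{-1}(\epsilon^2)\le t_\theta\le\sqrt V\,Q^{-1}\big(1-\sqrt{1-\epsilon^2}\big).\label{range}
\end{equation}
The left side is the value suggested by unconstrained smoothing \cite{th}. It is correct exactly when the surrogate has zero variance. The right side is correct exactly when $J$ commutes with $\rho_{AB}$. This holds if $B$ is trivial, and we recover the result of \cite{ar}.
\end{remark}

\begin{remark}
Suppose that $\rho_{RA}$ is a probability distribution, and let $\imath=\log\big(P_{A|R}(A|R)/P_A(A)^\theta\big)$. Then $\bar J$ commutes with $\rho_{AB}$, so $\Psi=\Psi_{\mathrm{cl}}$, with $\bar V=\Var(\E[\imath|R])$ and $\Vh=\E[\Var(\imath|R)]$. Thus \eqref{decomp} becomes the law of total variance, as in \cite{kv}. Gaussian integrals of the type \eqref{psicl} appear in Hayashi and Tan's analysis of classical privacy amplification \cite{ht}, and we do not claim novelty for this classical case.
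\end{remark}

\begin{remark}
Restricting $\vartheta$ to the first $m$ levels of each oscillator changes \eqref{psi} by at most $\sum_{r\in\mathcal R}r^m$. What remains is a one-dimensional integral of the trace of the square root of a finite matrix. Hence $\Psi$ can be computed to any accuracy.
\end{remark}

\begin{remark}
If Alice sends qubits instead of bits, teleportation and superdense coding show that the right side of \eqref{Cmain} is halved. Theorem \ref{thm:2order} minimizes the two costs separately. It does not address their joint tradeoff, errors measured in trace distance, or the exact order of the remainder.
\end{remark}

\section{Example: depolarized entangled pairs}
\label{sec:ex}

Let Alice and Bob share the two-qubit state
\begin{equation}
\rho_{AB}=(1-q)\ket\psi\bra\psi+\tfrac q4\,1,\quad\psi=\sqrt p\,\ket{00}+\sqrt{1-p}\,\ket{11},
\end{equation}
where $0<p,q<1$ and $p\ne\frac12$. Its eigenvalues are $\lambda_1=1-\frac{3q}4$ and, three times, $\lambda_2=\frac q4$. It has full rank, so $\Vh=0$ for both costs. Both marginals are $\mathrm{diag}(\beta,1-\beta)$ with $\beta=(1-q)p+\frac q2$. Put $\ell=\log\frac\beta{1-\beta}\ne0$.

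\subsection{Entanglement cost}
Up to a constant, $J=\ell\,\ket0\bra0_B-\log\rho_{AB}$. There is one oscillator, with
\begin{equation}
r=\frac q{4-3q},\qquad(1-r)w_r=(1-q)\,p(1-p)\,\ell^2.
\end{equation}
The number $w_1$ is the variance of a variable that equals $\ell p-\log\lambda_1$ with probability $\lambda_1$, and equals each of $\ell(1-p)-\log\lambda_2$, $\ell-\log\lambda_2$ and $-\log\lambda_2$ with probability $\lambda_2$. Let $h_m$ be the Hermite polynomials orthonormal with respect to $\Phi$. Then \eqref{psi} becomes
\begin{gather}
\Psi_0(t)=(1-r)\,\E\Tr\,\mathsf M\!\left(\frac{t-G}{\sqrt{(1-r)w_r}}\right)^{1/2},\\
\mathsf M(s)_{mm'}=r^{m+m'}\int_{-\infty}^sh_mh_{m'}\,d\Phi,\qquad m,m'\ge0.
\end{gather}
By Proposition \ref{prop:psi}, $t_0$ lies strictly inside the interval \eqref{range} for every $\epsilon$. The classical formula \eqref{psicl} would give the right endpoint. The difference is due entirely to the failure of the surrogate to commute with the source.

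\subsection{Communication cost}
Now $J=\ell\,(\ket0\bra0_B-\ket0\bra0_A)-\log\rho_{AB}$. The first term annihilates $\psi$, so $J$ commutes with $\rho_{AB}$, and
\begin{equation}
t_1=\sqrt{V_1}\,Q^{-1}\big(1-\sqrt{1-\epsilon^2}\big).
\end{equation}
Here $V_1$ is the variance of a variable that equals $-\log\lambda_1$ with probability $\lambda_1$, and equals each of $-\log\lambda_2$ and $\pm\ell-\log\lambda_2$ with probability $\lambda_2$. The two costs of one source can therefore depend on $\epsilon$ in different ways.

\appendices
\section{Auxiliary results}
\label{appx:aux}

The fidelity of positive operators is nondecreasing in each argument, and it does not decrease when a channel is applied to both. Uhlmann's theorem \cite{uhlmann} states that for vectors $v,w$ of a bipartite system $XX'$,
\begin{equation}
F(v_X,w_X)=\max_U|\bra w1\otimes U\ket v|,\label{uhl}
\end{equation}
where $U$ ranges over the unitaries on $X'$. The Cauchy--Schwarz inequality for the eigenvalues of $(S^{1/2}TS^{1/2})^{1/2}$ gives
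\begin{equation}
F(S,T)^2\le\rank(S)\,\Tr ST.\label{rankF}
\end{equation}

We use the achievability half of the one-shot characterization of state merging.

\begin{thm}[\cite{abjt}]
\label{thm:abjt}
For $0<\delta<\epsilon<1$ there is a constant $c(\delta)$, independent of the source and of its dimensions, such that
\begin{equation}
E^\star(\epsilon)\le\Gamma_0(\epsilon-\delta)+c(\delta),\quad C^\star(\epsilon)\le\Gamma_1(\epsilon-\delta)+c(\delta).
\end{equation}
These costs are attained by codes that communicate only from Alice to Bob.
\end{thm}

\begin{thm}[Alberti \cite{alberti}]
\label{thm:alberti}
For positive trace-class operators $S,T$,
\begin{equation}
F(S,T)=\inf_h\tfrac12\big(\Tr Se^h+\Tr Te^{-h}\big),
\end{equation}
where $h$ ranges over the bounded self-adjoint operators.
\end{thm}

\begin{thm}[Kaplansky, e.g.\ \cite{takesaki}]
\label{thm:kap}
Let $\mathcal A_0$ be a weakly dense $*$-subalgebra of a von Neumann algebra $\mathcal A$. Every self-adjoint $h\in\mathcal A$ is a strong limit of self-adjoint elements of $\mathcal A_0$ of norm at most $\|h\|$.
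\end{thm}

\section{A central limit theorem for the trace norm}
\label{appx:clt}

For an operator $X$ on one copy, write $X^{[k]}=k^{-1/2}\sum_{i=1}^kX_i$. Put $Y_k=(J-\mu)^{[k]}$ and $\varrho_k=\varrho^{\otimes k}$. The limiting oscillators below are those of the quantum central limit theorem \cite{gvv} and of quantum local asymptotic normality \cite{kg}. The central limit theorem controls only expectation values. We reach the trace norm by writing it both as a supremum and as an infimum of expectation values.

\begin{lemma}
\label{lem:clt}
If $V>0$, then $\|1\{Y_k\le t\}\varrho_k\|_1\to\Psi(t)$ for every $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: Weyl polynomials.}
For $\zeta=(\alpha,\beta,(\zeta_r)_{r\in\mathcal R})$, with $\alpha,\beta$ real and $\zeta_r$ complex, define
\begin{align}
X_\zeta&=\alpha D_1+\beta D_*+\sum_{r\in\mathcal R}(\zeta_rD_r+\bar\zeta_rD_r^\dagger),\\
\tilde X_\zeta&=\alpha G+\sum_{r\in\mathcal R}\sqrt{(1-r)w_r}\,(\zeta_ra_r+\bar\zeta_ra_r^\dagger).
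\end{align}
By \eqref{Jsplit} and \eqref{Y}, setting all parameters to $1$ gives $J-\mu$ and $Y$.

A \emph{Weyl polynomial} $H$ is a formal linear combination of finite products of symbols $\mathsf W(\zeta)$, with $\mathsf W(\zeta)^\dagger=\mathsf W(-\zeta)$. Let $H_k$ and $H_\infty$ be the operators obtained by substituting $\exp(iX_\zeta^{[k]})$ and $\exp(i\tilde X_\zeta)$, respectively, for $\mathsf W(\zeta)$. For fixed $H$, their norms are bounded uniformly in $k$. We claim that for any two Weyl polynomials,
\begin{equation}
\Tr\big[H_k\varrho_k^{1/2}H'_k\varrho_k^{1/2}\big]\to\E\Tr\big[H_\infty\vartheta^{1/2}H'_\infty\vartheta^{1/2}\big].\label{weak}
\end{equation}

By linearity, let $H$ and $H'$ be products of symbols. View $\varrho^{1/2}$ as a unit vector in the Hilbert--Schmidt space, with expectation $\langle\cdot\rangle$. Left and right multiplications by $X_\zeta$ are Hermitian operators of mean zero on that space. For a suitable list $L_1,\dots,L_m$ of them, the left side of \eqref{weak} is $\langle\prod_le^{iL_l/\sqrt k}\rangle^k$. By a second-order Taylor expansion, it converges to
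\begin{equation}
\exp\Big(-\tfrac12\sum_l\langle L_l^2\rangle-\sum_{l<l'}\langle L_lL_{l'}\rangle\Big).\label{wick}
\end{equation}
Each $\vartheta_r^{1/2}$, viewed as a vector, is a two-mode squeezed vacuum. So the right side of \eqref{weak} is the expectation of a product of Weyl operators in a centered Gaussian state. It equals \eqref{wick} with $X_\zeta,\varrho$ replaced by $\tilde X_\zeta,\vartheta$.

It remains to compare the two-point functions $\Tr\varrho XX'$ and $\Tr X\varrho^{1/2}X'\varrho^{1/2}$. Let $X$ and $X'$ range over $D_1,D_*,D_r,D_r^\dagger$. By \eqref{Dr}, the only values that can be nonzero are
\begin{gather}
\Tr\varrho D_1^2=\Tr D_1\varrho^{1/2}D_1\varrho^{1/2}=w_1,\notag\\
\Tr\varrho D_rD_r^\dagger=w_r,\qquad\Tr\varrho D_r^\dagger D_r=rw_r,\notag\\
\Tr D_r^\dagger\varrho^{1/2}D_r\varrho^{1/2}=\Tr D_r\varrho^{1/2}D_r^\dagger\varrho^{1/2}=\sqrt r\,w_r.\notag
\end{gather}
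They agree with those of $G$, $0$, $\sqrt{(1-r)w_r}\,a_r$ and its adjoint. Indeed, the thermal expectations of $a_ra_r^\dagger$ and $a_r^\dagger a_r$ are $1/(1-r)$ and $r/(1-r)$, and $a_r\vartheta^{1/2}=\sqrt r\,\vartheta^{1/2}a_r$. This proves \eqref{weak}. By the uniform norm bound and power series expansion, \eqref{weak} remains valid if $H$ or $H'$ is multiplied by the exponential of a Weyl polynomial.

\emph{Step 2: Trigonometric polynomials.}
Let $p$ be a finite linear combination of functions $s\mapsto e^{ius}$, $u\in\mathbb R$. Put $C_k=p(Y_k)$ and $C=p(Y)$; these are evaluations of one Weyl polynomial. We show that
\begin{equation}
\|C_k\varrho_k\|_1\to\E\|C\vartheta\|_1.\label{trig}
\end{equation}
Let $S=\vartheta^{1/2}C^\dagger C\vartheta^{1/2}$, so that $F(S,\vartheta)=\|C\vartheta\|_1$. We have
\begin{align}
\E\|C\vartheta\|_1&=\sup_h\,\mathrm{Re}\,\E\Tr e^{ih}C\vartheta\label{sup}\\
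&=\inf_h\tfrac12\,\E\big[\Tr Se^h+\Tr\vartheta e^{-h}\big],\label{inf}
\end{align}
where $h$ ranges over the self-adjoint elements of $\mathcal A$, the von Neumann algebra of essentially bounded functions of $G$ with values in the operators on the oscillators. For a fixed value of $G$, these identities are trace-norm duality and Theorem \ref{thm:alberti}. Since $C$ is bounded and norm-continuous in $G$, a nearly optimal $h$ can be chosen constant on each of finitely many intervals and zero outside them. This gives \eqref{sup} and \eqref{inf}.

The operators $H_\infty$ form a weakly dense $*$-subalgebra of $\mathcal A$, because the Weyl operators act irreducibly and the functions $e^{i\alpha G}$ generate all bounded functions of $G$. The functionals of $h$ in \eqref{sup} and \eqref{inf} are strongly continuous on bounded sets. By Theorem \ref{thm:kap}, both extrema may therefore be restricted to $h=H_\infty$. Replacing $H$ by $(H+H^\dagger)/2$, we may assume that every $H_k$ is Hermitian.

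For such an $H$ and every $k$,
\begin{align}
&\mathrm{Re}\Tr e^{iH_k}C_k\varrho_k\le\|C_k\varrho_k\|_1\notag\\
&\quad\le\big\|C_k\varrho_k^{1/2}e^{H_k/2}\big\|_2\,\big\|e^{-H_k/2}\varrho_k^{1/2}\big\|_2\notag\\
&\quad\le\tfrac12\Big(\Tr\big[C_k^\dagger C_k\varrho_k^{1/2}e^{H_k}\varrho_k^{1/2}\big]+\Tr\varrho_ke^{-H_k}\Big).
\end{align}
By Step 1, the two outer expressions converge to the functionals in \eqref{sup} and \eqref{inf} at $h=H_\infty$. Optimizing over $H$ on each side proves \eqref{trig}.

\emph{Step 3: The indicator.}
Let $\eta$ be the distance between $p$ and $1\{\cdot\le t\}$ in $L^2(\mathcal N(0,V))$. It can be made arbitrarily small by the choice of $p$. In the state $\varrho_k$, the observable $Y_k$ is distributed as a normalized sum of i.i.d.\ bounded variables. By H\"older's inequality and the classical central limit theorem,
\[
\|(1\{Y_k\le t\}-C_k)\varrho_k\|_1\le\|(1\{Y_k\le t\}-C_k)\varrho_k^{1/2}\|_2\to\eta .
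\]
Likewise, $|\Psi(t)-\E\|C\vartheta\|_1|\le\eta$. Combining these with \eqref{trig} and letting $\eta\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2order}}
\label{appx:2order}

We first evaluate the two functions that appear in the one-shot bounds.

\begin{lemma}
\label{lem:limit}
If $V>0$ and $\gamma_k=k\mu+t\sqrt k+o(\sqrt k)$, then $\Lambda_k(\gamma_k)\to\Psi(t)$ and $\Xi_k(\gamma_k)\to0$.
\end{lemma}

\begin{proof}
Write $\phi=\varphi^{\otimes k}$ and $\hat Y_k=(\hat J-\mu)^{[k]}$, and put
\[
v=1\{\hat Y_k\le(\gamma_k-k\mu)/\sqrt k\}\,\phi,\qquad w=1\{Y_k\le t\}\,\phi .
\]
Then $v$ is the vector $\phi^{\gamma_k}$ of Section \ref{sec:defn}. We claim that $\|v-w\|\to0$.

Since $\hat J\varphi=J\varphi$, the terms of first and second order cancel in
\[
\bra\varphi e^{-is(J-\mu)}e^{is(\hat J-\mu)}\ket\varphi=1+O(|s|^3).
\]
Setting $s=u/\sqrt k$ and taking the $k$th power shows that $\|(e^{iu\hat Y_k}-e^{iuY_k})\phi\|\to0$ for every real $u$. Hence $\|(p(\hat Y_k)-p(Y_k))\phi\|\to0$ for every trigonometric polynomial $p$. The laws of $Y_k$ and $\hat Y_k$ in $\phi$ both converge to $\mathcal N(0,V)$. With $\eta$ as in Step 3 above, it follows that $\|v-p(\hat Y_k)\phi\|\to\eta$ and $\|w-p(Y_k)\phi\|\to\eta$. Letting $\eta\to0$ proves the claim.

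The projector $\Pi=1\{Y_k\le t\}$ acts only on $A^kB^k$. By \eqref{uhl},
\[
F(w_{R^k},\rho_R^{\otimes k})=\max_U|\Tr U\Pi\varrho_k|=\|\Pi\varrho_k\|_1 .
\]
Again by \eqref{uhl}, this differs from $\Lambda_k(\gamma_k)$ by at most $\|v-w\|$, so Lemma \ref{lem:clt} gives the first limit. Also,
\[
\Tr_{A^kB^k}\ket w\bra{\phi-w}=\Tr_{A^kB^k}\big[\Pi\ket\phi\bra\phi(1-\Pi)\big]=0,
\]
so $\Xi_k(\gamma_k)\le2\|v-w\|\to0$.
\end{proof}

Counting types gives $N_k\le(k+1)^d$, where $d$ is the sum of the dimensions of $R$, $A$ and $B$. Suppose first that $V>0$.

\emph{Converse part.} Fix $t<t_\theta$, and apply Theorem \ref{thm:C} with $\gamma=k\mu+t\sqrt k$ and $\tau=k^{1/4}$. By Lemma \ref{lem:limit}, every $(\theta,\gamma)$-bounded operator, and every code of the corresponding kind with cost at most $\gamma$, has fidelity at most $\Psi(t)+o(1)$. By Proposition \ref{prop:psi}, $\Psi(t)<\sqrt{1-\epsilon^2}$. Hence, for large $k$, both $\Gamma_\theta(k,\epsilon)$ and the corresponding minimum cost are at least $k\mu+t\sqrt k$.

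\emph{Achievability part.} Fix $t>t_\theta$, and choose $\delta\in(0,\epsilon)$ with $\Psi(t)>\sqrt{1-(\epsilon-\delta)^2}$. Apply Theorem \ref{thm:A} with $\gamma=k\mu+t\sqrt k$ and $\kappa=\Xi_k(\gamma)+1/k$. By Lemma \ref{lem:limit}, the resulting fidelity is at least
\[
\Lambda_k(\gamma)-2\sqrt\kappa=\Psi(t)-o(1),
\]
while $\gamma'=\gamma+O(\log k)$. If $\theta=1$, then $V>0$ implies that $\rho_{RA}$ is not a product state, so $\mu>0$ and $\log(1+e^{\gamma'})=\gamma'+o(1)$. Hence, for large $k$,
\begin{equation}
\Gamma_\theta(k,\epsilon)\le\Gamma_\theta(k,\epsilon-\delta)\le k\mu+t\sqrt k+O(\log k).
\end{equation}
By Theorem \ref{thm:abjt}, the same upper bound holds for the cost of one-way codes. Letting $t\to t_\theta$ in both parts proves the theorem when $V>0$.

If $V=0$, then $\hat J\varphi=\mu\varphi$. Thus $\Lambda_k(\gamma)=1\{\gamma\ge k\mu\}$ and $\Xi_k=0$. Apply Theorem \ref{thm:C} with $\tau=2\log(kN_k)$ and $\gamma=k\mu-\tau-1$. Apply Theorem \ref{thm:A} with $\gamma=k\mu$ and $\kappa=1/k$, followed by Theorem \ref{thm:abjt}. Together these show that $\Gamma_\theta(k,\epsilon)$ and the corresponding minimum cost equal $k\mu+O(\log k)$. \hfill$\square$

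\begin{thebibliography}{99}
\bibitem{how} M. Horodecki, J. Oppenheim, and A. Winter, ``Quantum state merging and negative information,'' \emph{Commun. Math. Phys.}, vol. 269, 2007.
\bibitem{bcr} M. Berta, M. Christandl, and R. Renner, ``The quantum reverse Shannon theorem based on one-shot information theory,'' \emph{Commun. Math. Phys.}, vol. 306, 2011.
\bibitem{dbwr} F. Dupuis, M. Berta, J. Wullschleger, and R. Renner, ``One-shot decoupling,'' \emph{Commun. Math. Phys.}, vol. 328, 2014.
\bibitem{adj} A. Anshu, V. K. Devabathini, and R. Jain, ``Quantum message compression with applications,'' arXiv:1410.3031.
\bibitem{dho} N. Datta, M.-H. Hsieh, and J. Oppenheim, ``An upper bound on the second order asymptotic expansion for the quantum communication cost of state redistribution,'' \emph{J. Math. Phys.}, vol. 57, 2016.
\bibitem{abjt} A. Anshu, M. Berta, R. Jain, and M. Tomamichel, ``Partially smoothed information measures,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
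\bibitem{th} M. Tomamichel and M. Hayashi, ``A hierarchy of information quantities for finite block length analysis of quantum tasks,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{ar} D. Abdelhadi and J. M. Renes, ``On the second-order asymptotics of the partially smoothed conditional min-entropy \& application to quantum compression,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol. 1, 2020.
\bibitem{rtb} N. Ramakrishnan, M. Tomamichel, and M. Berta, ``Moderate deviation expansion for fully quantum tasks,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
\bibitem{ly} K. Li and Y. Yao, ``Reliability function of quantum information decoupling via the sandwiched R\'enyi divergence,'' \emph{Commun. Math. Phys.}, vol. 405, 2024.
\bibitem{bcrt} M. Berta, H.-C. Cheng, R. Rubboli, and M. Tomamichel, ``Strong converse exponent of quantum state merging,'' arXiv:2608.27202, 2026.
\bibitem{rt} B. Regula and M. Tomamichel, ``Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification,'' arXiv:2603.04493, 2026.
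\bibitem{kv} V. Kostina and S. Verd\'u, ``Nonasymptotic noisy lossy source coding,'' arXiv:1401.5125, 2014.
\bibitem{terhal} B. M. Terhal and P. Horodecki, ``Schmidt number for density matrices,'' \emph{Phys. Rev. A}, vol. 61, 2000.
\bibitem{fc} C. A. Fuchs and C. M. Caves, ``Mathematical techniques for quantum communication theory,'' \emph{Open Syst. Inf. Dyn.}, vol. 3, 1995.
\bibitem{rld} B. Regula, L. Lami, and N. Datta, ``Tight relations and equivalences between smooth relative entropies,'' arXiv:2501.12447, 2025.
\bibitem{ht} M. Hayashi and V. Y. F. Tan, ``Equivocations, exponents, and second-order coding rates under various R\'enyi information measures,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{uhlmann} A. Uhlmann, ``The `transition probability' in the state space of a $*$-algebra,'' \emph{Rep. Math. Phys.}, vol. 9, 1976.
\bibitem{alberti} P. M. Alberti, ``A note on the transition probability over $C^*$-algebras,'' \emph{Lett. Math. Phys.}, vol. 7, 1983.
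\bibitem{takesaki} M. Takesaki, \emph{Theory of Operator Algebras I}. Springer, 1979.
\bibitem{gvv} D. Goderis, A. Verbeure, and P. Vets, ``Non-commutative central limits,'' \emph{Probab. Theory Relat. Fields}, vol. 82, 1989.
\bibitem{kg} J. Kahn and M. Gu\c{t}\u{a}, ``Local asymptotic normality for finite dimensional quantum systems,'' \emph{Commun. Math. Phys.}, vol. 289, 2009.
\end{thebibliography}
\end{document}
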